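\documentclass[11pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\def\Q{{\sf Q}}
\def\P{{\sf P}}
\def\pp{{\sf p}}
\def\PR{\overleftarrow{\sf P}}
\def\psiR{\overleftarrow{\psi}}
\def\PsiR{\overleftarrow{\Psi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Spread and evolving sets by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Montenegro's hierarchy among four expansion measures of a lazy
Markov chain. Three of the measures are defined as weighted integrals of one flow function.
An integration by parts shows that the fourth, from evolving sets, is also such an integral,
and the hierarchy follows by comparing weights. The resulting mixing time bounds are proved
in full, with the original constants.
\end{abstract}

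\section{Introduction}

A sampling algorithm based on a Markov chain is efficient only if the chain gets close to
its stationary distribution quickly. Isoperimetry is a standard way to certify this.
Jerrum and Sinclair \cite{JS} bounded mixing time by edge expansion, and Lov\'asz and
Kannan \cite{LK} took set size into account. Vertex expansion was brought in by the blocking
conductance of Kannan, Lov\'asz and Montenegro \cite{KLM} and by the evolving sets of Morris
and Peres \cite{MP}.

These last two methods measure expansion differently. Blocking conductance starts from the
least flow $\Psi(t)$ that crosses a cut through a region of size $t$. Integrating $\Psi$
against three weights gives the {\em spread}, the {\em modified spread} and the
{\em global spread}. The evolving set quantity $\psi_{evo}$ is instead an average over the
level sets $A_u$ of a transition probability. The main theorem of Montenegro
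\cite[Theorem 3.1]{Mon05} places all four in one chain of inequalities, and deduces that
spread controls chi-square mixing, even without reversibility.

The proof in \cite{Mon05} translates the spreads into the language of level sets. A lemma
expresses $\Psi$ through the generalized inverse of $u\mapsto\pi(A_u)$. Two double integral
computations then turn the spread into a second moment and bound the modified spread below by
an entropy. These are compared with $\psi_{evo}$ through the martingale property of
$\pi(A_u)$, a Taylor estimate and a logarithmic inequality. A separate symmetrization handles
the global spread. Montenegro's later treatment \cite[Section 4.6]{Mon06}, which covers more
general evolving set quantities, also proceeds by rewriting the spread in terms of level sets.

We translate in the opposite direction, so that there is only one quantity to convert, and the
conversion is exact:
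$$
\psi_{evo}(A)=\frac{1}{4\sqrt{\pi(A)}}\int_0^1\frac{\Psi(t)}{t^{3/2}}\,dt\,.
$$
The lower bound on $\psi_{evo}$ can be read off from the weight. The other two inequalities
both come down to $\sqrt s\geq s\geq s^2$ on $[0,1]$. None of the intermediate steps listed
above is needed.

Several ingredients are borrowed. Sorting the states and taking partial sums is the method of
Lov\'asz and Simonovits \cite{LS}. Chan, Kwok and Lau \cite{CKL} applied it to bound
$\psi_{evo}$ below, up to a constant, by a product of edge and vertex expansion. The
monotonicity of $\Psi(t)/t$ was used in \cite{Mon05} for the first inequality of the
hierarchy, and our integral formula for $\int\sqrt{\pi(A_u)}\,du$ is the familiar one for the
Lorentz $L^{2,1}$ norm. For the passage from $\psi_{evo}$ to mixing time, \cite{Mon05} quotes
\cite{MP}. We include this step so that nothing is assumed. The argument for it is that of
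Morris and Peres, with the convexity shortcut of \cite{Mon06}; we only remove the Doob
transform and account for rounding.

Notation is fixed in Section \ref{sec:prelim}. Section \ref{sec:spread} states the theorem
and proves the hierarchy, and Section \ref{sec:mixing} proves the mixing time bounds.

\section{Preliminaries} \label{sec:prelim}

Throughout, $\P$ is an irreducible Markov chain on a finite set $K$ with $|K|\geq2$. It is
{\em lazy}, meaning that $\P(y,y)\geq\frac12$ for all $y$, but need not be reversible. Let
$\pi$ be its stationary distribution and $\pi_0=\min_y\pi(y)$. The {\em time reversal} is
$\PR(y,x)=\pi(x)\P(x,y)/\pi(y)$, which is lazy too. The {\em ergodic flow} is
$$
\Q(A,B)=\sum_{x\in A,\,y\in B}\pi(x)\P(x,y)=\sum_{y\in B}\PR(y,A)\,\pi(y)\,,
$$
and stationarity gives $\Q(A,A^c)=\Q(A^c,A)$.

Write $\|\cdot\|$ for the norm of $L^2(\pi)$. If $\pp^{(n)}$ is the distribution after $n$
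steps, then the density $f_n=\pp^{(n)}/\pi$ satisfies $f_{n+1}=\PR f_n$. The
{\em mixing times} are
$$
\tau(\epsilon)=\max_{\pp^{(0)}}\min\{n:\|\pp^{(n)}-\pi\|_{TV}\leq\epsilon\}\,,\qquad
\chi^2(\epsilon)=\max_{\pp^{(0)}}\min\{n:\|f_n-1\|^2\leq\epsilon\}\,.
$$
By Cauchy--Schwarz $2\|\pp^{(n)}-\pi\|_{TV}\leq\|f_n-1\|$, so
$\tau(\epsilon)\leq\chi^2(4\epsilon^2)$.

To allow fractions of states, lay $K$ out along $[0,1]$, in any order, with $y$ occupying an
interval of length $\pi(y)$. Then $\pi$ becomes Lebesgue measure, and for $A\subset K$ and
measurable $B\subset[0,1]$ we put $\Q(A,B)=\int_B\PR(y,A)\,dy$.

Let $A\subset K$ have size $a=\pi(A)\in(0,\frac12]$. Its time-reversed flow function,
denoted $\PsiR(t,A^c)$ in \cite{Mon05}, is
$$
\Psi(t)=
\begin{cases}
\inf\{\Q(A^c,B)\,:\,B\subset A,\ \pi(B)=t\} & \text{if } t\leq a,\\
\inf\{\Q(A,B)\,:\,B\subset A^c,\ \pi(B)=1-t\} & \text{if } t>a,
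\end{cases}
$$
where $B$ ranges over measurable subsets of $[0,1]$. With $t^{\#}=\min\{t,1-t\}$ and
$A_u=\{y:\PR(y,A)>u\}$, the four measures of expansion are
$$
\begin{array}{ll}
\vspace{1.5ex}
\displaystyle \psiR_{gl}(A)=\int_0^1\frac{\Psi(t)}{a^2}\,dt\,, \qquad &
\displaystyle \psiR_{mod}(A)=\int_0^1\frac{\Psi(t)}{a\,t^{\#}}\,dt\,, \\
\displaystyle \psiR^+(A)=\int_0^a\frac{\Psi(t)}{a^2}\,dt\,, &
\displaystyle \psi_{evo}(A)=1-\int_0^1\sqrt{\frac{\pi(A_u)}{a}}\,du\,.
\end{array}
$$
For $\pi_0\leq x\leq\frac12$, let $\psiR^+(x)$ be the minimum of $\psiR^+(A)$ over $A\subset K$
with $0<\pi(A)\leq x$.

\section{Spread and Evolving Sets} \label{sec:spread}

Here is the result to be proved.

\begin{theorem}[Montenegro \cite{Mon05}] \label{thm:main}
For a lazy chain and every $A\subset K$ with $0<\pi(A)\leq\frac12$,
\begin{equation} \label{eqn:hierarchy}
\psiR_{gl}(A)\geq\frac12\,\psiR_{mod}(A)\geq\psi_{evo}(A)\geq\frac14\,\psiR^+(A)\,.
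\end{equation}
Moreover, for $0<\epsilon\leq1$,
\begin{equation} \label{eqn:mixing}
\tau(\epsilon)\leq\chi^2(4\epsilon^2)\leq
\begin{cases}
\displaystyle 4\int_{\pi_0}^{1/2}\frac{dx}{x\,\psiR^+(x)}
   +\frac{4\log(2/\epsilon^2)}{\psiR^+(1/2)}\,, \\[3ex]
\displaystyle \frac{2}{\psiR^+(1/2)}
   \left(\log\frac1{\pi_0}+2\log\frac1{2\epsilon}\right).
\end{cases}
\end{equation}
\end{theorem}

The last expression is negative when $4\epsilon^2>1/\pi_0$. In that case the mixing time is
zero, and the bound is to be read as zero.

The lemma below puts $\psi_{evo}$ in the same form as the three spreads.

\begin{lemma} \label{lem:main}
The functions $\Psi(t)/t$ and $\Psi(1-t)/t$ are non-decreasing on $(0,a]$, and
$$
\psi_{evo}(A)=\int_0^1\frac{\Psi(t)}{4\,a^{1/2}\,t^{3/2}}\,dt\,.
$$
\end{lemma}

\begin{proof}
Let $g(y)=\PR(y,A)$. By laziness $g\geq\frac12$ on $A$ and $g\leq\frac12$ on $A^c$, so the
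states can be laid out with $A=[0,a]$ and $g$ non-increasing. The infima defining $\Psi$ are
then attained at $B=[0,t]$ and $B=[t,1]$:
\begin{equation} \label{eqn:sorted}
\Psi(t)=\int_0^t(1-g)\quad\text{for } t\leq a\,,\qquad
\Psi(t)=\int_t^1 g\quad\text{for } t\geq a\,.
\end{equation}
The two expressions agree at $t=a$ because $\Q(A^c,A)=\Q(A,A^c)$. Thus $\Psi(t)/t$ and
$\Psi(1-t)/t$ are the averages over $s\in[0,t]$ of the non-decreasing functions $1-g(s)$ and
$g(1-s)$, which gives the first claim.

Each $A_u$ is an initial interval, so $\sqrt{\pi(A_u)}=\int_{g(t)>u}\frac{dt}{2\sqrt t}$.
Integrating in $u$ gives $\int_0^1\sqrt{\pi(A_u)}\,du=\int_0^1\frac{g(t)}{2\sqrt t}\,dt$.
By \eqref{eqn:sorted}, $\Psi$ is continuous and piecewise linear with $\Psi'=1_A-g$. Hence
$$
\sqrt a\;\psi_{evo}(A)=\int_0^1\frac{1_A(t)-g(t)}{2\sqrt t}\,dt
=\int_0^1\frac{\Psi'(t)}{2\sqrt t}\,dt=\int_0^1\frac{\Psi(t)}{4\,t^{3/2}}\,dt\,.
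$$
The boundary terms vanish since $\Psi(1)=0$ and $\Psi(t)\leq t$ near $0$.
\end{proof}

\begin{proof}[Proof of \eqref{eqn:hierarchy}]
The four terms are the integrals of $\Psi\geq0$ against the weights
$$
\frac1{a^2}\,,\qquad \frac1{2\,a\,t^{\#}}\,,\qquad
\frac1{4\,a^{1/2}\,t^{3/2}}\,,\qquad \frac{1_{t\leq a}}{4\,a^2}\,.
$$
The third weight is everywhere at least the fourth. The second is at least the third on
$[a,1]$, and the first is at least the second on $[a,1-a]$. This leaves the end intervals.

On $[0,a]$, put $r(t)=\Psi(t)/t$ and substitute $t=a\sqrt s$, $t=as$ and $t=as^2$
respectively. The first three integrals over this interval become
$$
\frac12\int_0^1 r(a\sqrt s)\,ds\,,\qquad
\frac12\int_0^1 r(as)\,ds\,,\qquad
\frac12\int_0^1 r(as^2)\,ds\,.
$$
They are in decreasing order because $r$ is non-decreasing and $\sqrt s\geq s\geq s^2$.
The first two weights are symmetric about $\frac12$, so the same comparison with
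$r(t)=\Psi(1-t)/t$ orders the first two integrals over $[1-a,1]$.
\end{proof}

\section{Mixing Time} \label{sec:mixing}

We now derive \eqref{eqn:mixing} from the last inequality of \eqref{eqn:hierarchy},
following \cite{MP}. For $x\geq\pi_0$ write $\rho(x)=\psiR^+(\min\{x,\frac12\})$, a
non-increasing function, and let $\rho_*=\rho(\frac12)$. In \eqref{eqn:sorted} we have
$\Psi(t)\leq t/2$ on $[0,a]$, and $\Psi(a)=\Q(A^c,A)>0$ by irreducibility. Therefore
$0<\rho_*\leq\rho(x)\leq\frac14$.

Give a set $B\subset K$ the cost $w(B)=\sqrt{\pi(B)^{\#}}$, so that
$\|1_B-\pi(B)\|\leq w(B)$. The next lemma describes one step from a set. Its second
inequality is needed only to avoid rounding up to an integer.

\begin{lemma} \label{lem:step}
For every nonempty $B\subset K$,
$$
\int_0^1 w(B_u)\,du\leq\left(1-\frac{\rho(\pi(B))}{4}\right)w(B)
\qquad\text{and}\qquad
\|\PR 1_B-\pi(B)\|^2\leq(1-\rho_*)\,w(B)^2\,.
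$$
\end{lemma}

\begin{proof}
The case $B=K$ is trivial. Since $\PR1_{B^c}=1-\PR1_B$, we have $(B^c)_u=(B_{1-u})^c$ for
all but finitely many $u$. So neither left side, nor $w(B)$, changes under complementation,
and as $\rho$ is non-increasing we may assume $a=\pi(B)\leq\frac12$. The first claim now
follows from $w(B_u)\leq\sqrt{\pi(B_u)}$ and $\psi_{evo}(B)\geq\frac14\psiR^+(B)$.

For the second, let $g=\PR1_B$ and let $\Psi$ be the flow function of $B$. Laziness gives
$g(1-g)\geq\frac12|1_B-g|$, so $\|g-a\|^2\leq\|g\|^2\leq a-\Psi(a)$ by \eqref{eqn:sorted}.
Finally $\Psi(a)\geq a\,\psiR^+(B)\geq a\rho_*$, because $\Psi$ is non-decreasing on $[0,a]$.
\end{proof}

\begin{proof}[Proof of \eqref{eqn:mixing}]
Fix $\pp^{(0)}$. We write each density as a combination $f_n=\sum_B c_n(B)\,1_B$ of nonempty
sets, with $c_n(B)\geq0$. For $f_0$ use singletons. To pass from $f_n$ to $f_{n+1}=\PR f_n$,
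substitute
$$
\PR1_B=\int_0^1 1_{B_u}\,du\,,
$$
which is a finite convex combination of indicators, and discard the empty set. As $f_n$ is a
density, $\sum_B c_n(B)\pi(B)=1$. Let $N_n=\sum_B c_n(B)\,w(B)$ be the total cost. Then
$N_0\leq\sum_y\pp^{(0)}(y)/\sqrt{\pi(y)}\leq\pi_0^{-1/2}$, and the triangle inequality gives
$\|f_n-1\|\leq N_n$. By Lemma \ref{lem:step},
\begin{equation} \label{eqn:drop}
N_n-N_{n+1}\geq\frac14\sum_B c_n(B)\,\rho(\pi(B))\,w(B)\geq\frac{\rho_*}{4}\,N_n\,.
\end{equation}
In particular $N_n^2\leq e^{-n\rho_*/2}/\pi_0$.

For the first bound, let $m$ be the first time at which $N_m\leq2\epsilon$. We may assume
$m\geq1$. For $n<m$ put $x_n=4/N_n^2\in[4\pi_0,1/\epsilon^2)$. A set with $\pi(B)>x_n$ has
$w(B)\leq\pi(B)/\sqrt{x_n}$, so together such sets contribute at most $1/\sqrt{x_n}=N_n/2$ to
$N_n$. Keeping only the other sets in \eqref{eqn:drop} gives
$N_{n+1}\leq(1-\rho(x_n)/8)\,N_n$. Hence, for $n+1<m$,
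$$
\int_{x_n}^{x_{n+1}}\frac{4\,dx}{x\,\rho(x)}\geq\frac{4}{\rho(x_n)}\,\log\frac{x_{n+1}}{x_n}\geq1\,.
$$
The integral over $[\pi_0,x_0]$ is also at least $1$, since $x_0\geq4\pi_0$. Adding these $m$
integrals,
$$
m\leq\int_{\pi_0}^{1/\epsilon^2}\frac{4\,dx}{x\,\rho(x)}
=4\int_{\pi_0}^{1/2}\frac{dx}{x\,\psiR^+(x)}+\frac{4\log(2/\epsilon^2)}{\rho_*}\,.
$$

The second bound is $T=\frac{2}{\rho_*}\log\frac1{4\epsilon^2\pi_0}$. For $n\geq1$ we have
$f_n-1=\sum_B c_{n-1}(B)\,(\PR1_B-\pi(B))$, so the triangle inequality and the second part of
Lemma \ref{lem:step} give
$$
\|f_n-1\|^2\leq(1-\rho_*)\,N_{n-1}^2\leq e^{-(n+1)\rho_*/2}/\pi_0\,.
$$
If $T\geq1$, this is at most $4\epsilon^2$ at $n=\lfloor T\rfloor$. If $T<1$, then
$4\epsilon^2\pi_0>e^{-1/8}>\frac78$, which forces $\pi_0>\frac18$. In that case
$\|f_0-1\|^2\leq(1-\pi_0)/\pi_0<4\epsilon^2$, and no steps are needed.
\end{proof}

\end{document}
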